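\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{{\rm trace}}

\title{\bf The Prime Ideal of the Projection Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Devriendt, Friedman, Reinke and Sturmfels showed that the equations for a symmetric
idempotent matrix generate a radical ideal, which becomes prime when the trace is fixed.
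We deduce this from one matrix computation over a local ring.
We also give self-contained proofs of their Pl\"ucker formula and of their theorem
on the squared Grassmannian of lines.
\end{abstract}

\section{Introduction}

A $d$-dimensional subspace of $\RR^n$ can be specified by a $d \times n$ matrix $A$
whose rows form a basis. The matrix that projects orthogonally onto this subspace is
\begin{equation}
\label{eq:pi}
\pi(A) \,\,=\,\, A^T (AA^T)^{-1} A .
\end{equation}
It is symmetric and idempotent, and its trace is $d$. One would like to know that these
properties account for all polynomial relations among its entries.
Let $P = (p_{ij})$ be a symmetric $n \times n$ matrix of unknowns, and consider the ideals
$$ I_n \,=\, \langle \, P^2 - P \, \rangle \qquad {\rm and} \qquad
I_{n,d} \,=\, I_n + \langle\, \tr(P) - d \,\rangle $$
in the polynomial ring $\CC[P]$. The zero set of $I_{n,d}$ is the
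{\em projection Grassmannian} ${\rm pGr}(d,n)$.
Devriendt, Friedman, Reinke and Sturmfels studied the commutative algebra of this variety
in \cite{DFRS}. Our subject is their main result about it,
\cite[Theorem 5.2 and Corollary 5.3]{DFRS}.

\begin{theorem} \label{thm:main}
The ideals $I_{n,0}, I_{n,1}, \ldots, I_{n,n}$ are prime, and their intersection is $I_n$.
In particular, $I_n$ is radical.
\end{theorem}

We know of two earlier proofs. The one in \cite{DFRS} takes the irreducibility and the
dimension of ${\rm pGr}(d,n)$ as known. It diagonalizes complex symmetric idempotents by
complex orthogonal matrices, applies the Jacobian criterion, and concludes because smooth
schemes are reduced. Friedman and Ho\c{s}ten \cite{FH} extend that argument to flag
varieties. Lim and Ye \cite[Proposition 3.1]{LY} treat $I_{n,d}$ without schemes.
They pass to the $O(d)$-invariants in the coordinate ring of the Stiefel variety,
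and they sketch the computation of generators and relations for this invariant ring.

The proof given here needs none of these ingredients. The idea is to substitute rows of
$P$ itself for $A$ in (\ref{eq:pi}). Locally, this returns $P$, so every relation satisfied
by $\pi(A)$ is satisfied by $P$. The smallest case shows how this works.

\begin{example}[$n=2, d=1$]
In the ring $R = \CC[P]/I_{2,1}$ we have $p_{11} + p_{22} = 1$ and
$p_{12}^2 = p_{11} p_{22}$. The first row $A = [\, p_{11} \,\,\, p_{12} \,]$ of $P$
therefore satisfies
$$ AA^T \,=\, p_{11} \qquad {\rm and} \qquad A^T A \,=\, p_{11} \cdot P . $$
Thus $P = \pi(A)$ once $p_{11}$ is inverted. If a polynomial $f$ vanishes on the image of
$\pi$, then its class in $R$ is killed by a power of $p_{11}$. The second row shows that it is
killed by a power of $p_{22}$. Since $p_{11} + p_{22} = 1$, that class is zero.
Hence $I_{2,1}$ is the ideal of all relations on a parametrized curve, and so it is prime.
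\end{example}

The proof of Theorem \ref{thm:main} is in Section \ref{sec:main}, where we also determine
what happens over other fields. The remaining two sections are independent of it.
They treat the other two theorems that are proved by algebraic arguments in \cite{DFRS}.
Section \ref{sec:plucker} writes $\pi(A)$ in Pl\"ucker coordinates,
and Section \ref{sec:squared} finds the ideal of the squared Grassmannian of lines.

\section{From local rings to prime ideals} \label{sec:main}

All rings are commutative. Formula (\ref{eq:pi}) makes sense over any ring, provided
$\det(AA^T)$ is a unit. We then call $A$ {\em admissible}. For $d=0$, the empty matrix is
admissible and $\pi(A) = 0$.

The next lemma adapts to symmetric matrices the familiar proof, by minimal generators, that
finitely generated projective modules over a local ring are free.
Passing from local rings to the generic idempotent matrix is also an established technique;
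see Lombardi and Quitt\'e \cite{LQ} for the case without symmetry.
Our contribution is to observe that these ideas, combined with (\ref{eq:pi}),
give both halves of Theorem \ref{thm:main}.

\begin{lemma} \label{lem:local}
Let $M$ be a symmetric $n \times n$ matrix over a local ring, with $M^2 = M$.
Then $M = \pi(A)$ for some $d \leq n$ and some admissible $d \times n$ matrix $A$.
\end{lemma}

\begin{proof}
Let $A$ consist of a minimal set of rows of $M$ that generates the row module of $M$.
Then $AM = A$, and $M = CA$ for some matrix $C$. Since $M = M^T M$, we get
$$ A \,\,=\,\, A M^T M \,\,=\,\, (AA^T)(C^T C) \, A . $$
So each row of $\Id_d - (AA^T)(C^T C)$ is a linear relation among the rows of $A$.
By minimality, no coefficient in such a relation is a unit. Hence
$(AA^T)(C^T C) \equiv \Id_d$ modulo the maximal ideal, and $\det(AA^T)$ is a unit.
Now $A = AM^T = (AA^T)\, C^T$ gives $C^T = (AA^T)^{-1} A$,
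and therefore $M = M^T = A^T C^T = \pi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0 \leq d \leq n$, let $Z$ be a $d \times n$ matrix of unknowns.
The polynomial $\det(ZZ^T)$ is nonzero, as it takes the value $1$ at $[\,\Id_d \,\,\, 0\,]$.
Let $\pp_d$ be the kernel of
$$ \CC[P] \,\longrightarrow\, \CC\bigl[Z, \,\det(ZZ^T)^{-1}\bigr], \qquad P \,\mapsto\, \pi(Z). $$
The target is a domain, so $\pp_d$ is prime. We have $I_{n,d} \subseteq \pp_d$ because
$\pi(Z)$ is idempotent of trace $d$. Specializing $Z$, we see that $f(\pi(A)) = 0$ for all
$f \in \pp_d$ and all admissible $d \times n$ matrices $A$ over any $\CC$-algebra.
We claim that
\begin{equation}
\label{eq:intersection}
I_n \,\,=\,\, \pp_0 \,\cap\, \pp_1 \,\cap\, \cdots \,\cap\, \pp_n .
\end{equation}
Let $f$ lie in the right hand side, and let $\mm$ be a maximal ideal of $R = \CC[P]/I_n$.
By Lemma~\ref{lem:local}, the image of $P$ over the local ring $R_\mm$ has the form $\pi(A)$.
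The image of $f$ in $R_\mm$ is thus $f(\pi(A)) = 0$.
So the annihilator of $f$ in $R$ lies in no maximal ideal, which means that $f \in I_n$.
This proves (\ref{eq:intersection}).

It remains to show $\pp_d \subseteq I_{n,d}$. Let $f \in \pp_d$.
Since $\tr(P) - e \in \pp_e$, equation (\ref{eq:intersection}) yields
\begin{equation}
\label{eq:product}
f \,\cdot \!\! \prod_{0 \leq e \leq n, \,\, e \neq d} \!\! \bigl( \tr(P) - e \bigr) \,\,\in\,\, I_n .
\end{equation}
Modulo $\tr(P) - d$, each factor $\tr(P) - e$ is the nonzero constant $d-e$.
Hence $f \in I_{n,d}$.
\end{proof}

Lim and Ye state their result for the real points. That version follows at once.

\begin{corollary}
A polynomial that vanishes on all real orthogonal projection matrices of rank $d$ lies in $I_{n,d}$.
\end{corollary}

\begin{proof}
If $f$ is such a polynomial, then the rational function $f(\pi(Z))$ vanishes on a nonempty open
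subset of $\RR^{d \times n}$. It is therefore zero, and $f \in \pp_d = I_{n,d}$.
\end{proof}

The complex numbers entered the proof of Theorem \ref{thm:main} only when we divided by $d-e$.

\begin{corollary}
Over any field $k$, the ideals $I_n$ and $I_{n,d}$ are radical, for $0 \leq d \leq n$.
If $k$ has characteristic $\ell > 0$, then $I_{n,d}$ is prime if and only if $\ell > \max(d, n-d)$.
\end{corollary}

\begin{proof}
The proof of (\ref{eq:intersection}) is valid over $k$.
Let $S$ be the set of all $e \in \{0,\ldots,n\}$ that are equal to $d$ in $k$.
Then $I_{n,d} \subseteq \bigcap_{e \in S} \pp_e$. For $f$ in this intersection,
(\ref{eq:product}) holds with the product taken over $e \notin S$.
Hence $I_{n,d} = \bigcap_{e \in S} \pp_e$.
Every zero of $\pp_e$ has characteristic polynomial $t^{n-e}(t-1)^e$, and
$\pi([\,\Id_e \,\,\, 0\,])$ is such a zero. So there are no inclusions among the $\pp_e$,
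and $I_{n,d}$ is prime exactly when $S = \{d\}$. In characteristic $\ell$, this says that
$d - \ell < 0$ and $d + \ell > n$.
\end{proof}

\begin{remark}
The smoothness and the dimension of ${\rm pGr}(d,n)$, which are used in \cite{DFRS},
can be read off afterwards. By Lemma \ref{lem:local}, every complex point of ${\rm pGr}(d,n)$
is $P = \pi(A)$, where $A$ is a $d \times n$ matrix of rank $d$.
For a $d$-set $I$ of columns, the principal submatrix $P_I = A_I^T (AA^T)^{-1} A_I$ is
invertible exactly when $A_I$ is. In that case we may replace $A$ by $A_I^{-1} A$, so that
$A_I = \Id_d$. Then $A$ is recovered as $P_I^{-1}$ times the rows of $P$ indexed by $I$.
This covers ${\rm pGr}(d,n)$ by charts isomorphic to open subsets of $\CC^{d(n-d)}$.
\end{remark}

\section{Pl\"ucker coordinates} \label{sec:plucker}

Let $A$ be an admissible $d \times n$ matrix with columns $a_1, \ldots, a_n$. Its Pl\"ucker
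coordinates are $x_{i_1 \cdots i_d} = \det(a_{i_1}, \ldots, a_{i_d})$.
The formula below is \cite[Theorem 2.1]{DFRS}. As noted there, it also appears in work of
Bloch and Karp \cite[Lemma 4.11]{BK}. The derivation in \cite{DFRS} factors the adjugate
of $AA^T$ through an exterior power. A rank one update does the same job.

\begin{theorem}
Let $I$ and $K$ run over the increasing sequences in $\{1,\ldots,n\}$ of length $d$ and $d-1$.
The entries $p_{ij}$ of $\pi(A)$ satisfy
$$ p_{ij} \cdot \sum_I x_I^2 \,\,=\,\, \sum_K x_{iK} \, x_{jK} . $$
\end{theorem}

\begin{proof}
Replace the column $a_i$ by $a_i + a_j$ to get a matrix $A'$.
For $i \notin K$ this adds $x_{jK}$ to $x_{iK}$, and it fixes the minors that avoid column $i$.
Also $A'A^T = AA^T + a_j a_i^T$. The Cauchy--Binet formula and the identity
$\det(\Id_d + u v^T) = 1 + v^T u$ give
$$ \sum_I x_I^2 \,+\, \sum_K x_{iK} \, x_{jK} \,\,=\,\, \det(A'A^T)
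\,\,=\,\, \det(AA^T) \cdot (1 + p_{ij}), $$
since $p_{ij} = a_i^T (AA^T)^{-1} a_j$. Now subtract $\sum_I x_I^2 = \det(AA^T)$.
\end{proof}

\section{The squared Grassmannian of lines} \label{sec:squared}

Let $x_{ij} = a_i b_j - a_j b_i$ be the maximal minors of a $2 \times n$ matrix of unknowns.
Their squares parametrize the {\em squared Grassmannian} ${\rm sGr}(2,n)$.
Let $Q = (q_{ij})$ be a symmetric $n \times n$ matrix of unknowns, let $J \subset \CC[Q]$ be
the ideal of its $4 \times 4$ minors, and define $\varphi : \CC[Q] \to \CC[a,b]$ by
$q_{ij} \mapsto x_{ij}^2$. The following is \cite[Theorem 3.5]{DFRS}.

\begin{theorem} \label{thm:squared}
The kernel of $\varphi$ is $J + \langle q_{11}, \ldots, q_{nn} \rangle$.
Equivalently, after the diagonal of $Q$ is set to zero, its $4 \times 4$ minors generate
the prime ideal of ${\rm sGr}(2,n)$.
\end{theorem}

We keep the outline of the proof in \cite{DFRS}, which is to pass to Gram matrices and project
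onto the algebra generated by their entries. That proof acknowledges help from Conca;
compare the work of Conca and Welker \cite{CW}. Here the projection comes from Fischer's inner
product \cite{Fischer}. This removes the First Fundamental Theorem for $O(3)$ and
linear reductivity. We compute the kernel directly, so no dimension count is needed either.

We recall the inner product. In a polynomial ring $\CC[z_1,\ldots,z_r]$, let $\partial_s$ be a
positive multiple of $\partial/\partial z_s$, and set
$\langle f, h \rangle = (\bar f(\partial) \, h)(0)$. The monomials are orthogonal and have
positive norm, and $\partial_s$ is adjoint to multiplication by $z_s$.
Every graded subspace $V$ has the complement $V^\perp$.
If the adjoint of an operator preserves $V$, then the operator preserves~$V^\perp$.

Let $Y$ be a $3 \times n$ matrix of unknowns, with columns $y_i = (u_i,v_i,w_i)^T$, and put
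$$ H \,=\, \begin{bmatrix} 0 & 0 & 1 \\ 0 & -1 & 0 \\ 1 & 0 & 0 \end{bmatrix},
\qquad g_{ij} \,=\, y_i^T H y_j \,=\, u_i w_j - v_i v_j + w_i u_j . $$
Then $\varphi = \beta \circ \alpha$, where $\alpha : \CC[Q] \to \CC[Y]$ and
$\beta : \CC[Y] \to \CC[a,b]$ are given by
$$ \alpha \,:\, q_{ij} \mapsto g_{ij} \qquad {\rm and} \qquad
\beta \,:\, (u_i,v_i,w_i) \mapsto \bigl( a_i^2, \, \sqrt{2}\, a_i b_i, \, b_i^2 \bigr). $$
The quadrics $g_{ii} = 2 u_i w_i - v_i^2$ generate the kernel of $\beta$.
Indeed, they lie in the kernel, the quotient by them is spanned by the monomials of degree at most
one in each $v_i$, and $\beta$ sends these to nonzero multiples of distinct monomials.

The kernel of $\alpha$ is given by the classical Second Fundamental Theorem, which is quoted
in \cite{DFRS}. We include a proof so that nothing is left to a citation.
It is the standard highest weight argument (cf.~\cite{Abeasis, GW}), written out with Cramer's rule.

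\begin{lemma} \label{lem:sft}
The kernel of $\alpha$ is $J$.
\end{lemma}

\begin{proof}
The kernel $N$ contains $J$ because $Y^T H Y$ has rank at most $3$. Both ideals are homogeneous
for the $\ZZ^n$-grading $\deg(q_{ij}) = e_i + e_j$.
We use the inner product given by $\partial_{ij} = (1 + \delta_{ij}) \, \partial / \partial q_{ij}$,
and we must show that $W = N \cap J^\perp$ is zero.

The operator $E_{ij} = \sum_k q_{ik} \partial_{jk}$ has the adjoint $E_{ji}$.
It sends $f$ to the coefficient of $t$ in $f(U^T Q U)$, where $U = \Id_n + t\, e_i e_j^T$.
The substitution $Q \mapsto U^T Q U$ preserves $J$, by the Cauchy--Binet formula,
and it preserves $N$, as we may replace $Y$ by $YU$.
Hence all $E_{ij}$ preserve $J$, $N$ and $J^\perp$, and so they preserve $W$.

Suppose $W \neq 0$. Choose a nonzero homogeneous $f \in W$ whose degree $\lambda$ minimizes
$\sum_i i \lambda_i$. Let $Q_m$ be the smallest upper left $m \times m$ block of $Q$ that contains
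all unknowns in $f$. Every complex symmetric $3 \times 3$ matrix has the form $L^T H L$,
so $f \in N$ forces $m \geq 4$. By the choice of $m$, we have $\lambda_m > 0$.
For $i < m$, the element $E_{im} f \in W$ has degree $\lambda + e_i - e_m$, so it vanishes
by minimality. Together with $E_{mm} f = \lambda_m f$, this says that
$$ Q_m \cdot (\partial_{m1} f, \ldots, \partial_{mm} f)^T \,\,=\,\, (0, \ldots, 0, \lambda_m f)^T. $$
Write $D_m = \det(Q_m)$. Cramer's rule gives
$D_m \cdot \partial_{mm} f = \lambda_m D_{m-1} \cdot f$.
Since $D_m$ is irreducible and does not divide $D_{m-1}$, it divides $f$.
But $D_m \in J$, so $f \in J \cap J^\perp = 0$, a contradiction.

The irreducibility of $D_m$ follows by induction from $D_1 = q_{11}$.
The polynomial $D_m$ is linear in $q_{mm}$ with coefficient $D_{m-1}$,
so a proper factorization would make it a multiple of $D_{m-1}$.
However, $D_{m-1} = 0$ and $D_m = -1$ at the permutation matrix that swaps $m-1$ and $m$.
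\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squared}]
Let $B \subset \CC[Y]$ be the image of $\alpha$. Use the inner product on $\CC[Y]$
given by the ordinary partial derivatives. The adjoint of multiplication by $g_{ii}$ is
$\Delta_i = \nabla_i^T H \nabla_i$, where $\nabla_i$ is the gradient in $y_i$.
We have $\nabla_i g_{jk} = \delta_{ij} H y_k + \delta_{ik} H y_j$ and $H^2 = \Id_3$.
Thus $\Delta_i g_{jk}$ is a constant, and $(\nabla_i g_{jk})^T H (\nabla_i g_{rs})$ lies in $B$.
The product rule now shows that $\Delta_i B \subseteq B$.
So multiplication by $g_{ii}$ preserves both $B$ and $B^\perp$. It therefore commutes with the
orthogonal projection $\rho : \CC[Y] \to B$.

Suppose $\varphi(f) = 0$. Then $\alpha(f)$ is in the kernel of $\beta$,
so $\alpha(f) = \sum_i g_{ii} h_i$ with $h_i \in \CC[Y]$.
Apply $\rho$ and write $\rho(h_i) = \alpha(f_i)$. This gives $\alpha(f) = \sum_i g_{ii} \,\alpha(f_i)$,
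and Lemma \ref{lem:sft} implies $f - \sum_i q_{ii} f_i \in J$.
Conversely, $\varphi$ kills $J$ because $\alpha$ does, and $\varphi(q_{ii}) = x_{ii}^2 = 0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Abeasis}
S.~Abeasis: {\em Gli ideali $GL(V)$-invarianti in $S(S^2V)$},
Rendiconti di Matematica {\bf 13} (1980).

\bibitem{BK}
A.~Bloch and S.~Karp: {\em Gradient flows, adjoint orbits, and the topology of totally
nonnegative flag varieties}, Communications in Mathematical Physics {\bf 398} (2023).

\bibitem{CW}
A.~Conca and V.~Welker: {\em Lov\'asz--Saks--Schrijver ideals and coordinate sections of
determinantal varieties}, {\tt arXiv:1801.07916}.

\bibitem{DFRS}
K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels:
{\em The two lives of the Grassmannian}, {\tt arXiv:2401.03684}.

\bibitem{Fischer}
E.~Fischer: {\em \"Uber die Differentiationsprozesse der Algebra},
Journal f\"ur die reine und angewandte Mathematik {\bf 148} (1918).

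\bibitem{FH}
H.~Friedman and S.~Ho\c{s}ten: {\em Grassmann and flag varieties in linear algebra,
optimization, and statistics: an algebraic perspective}, {\tt arXiv:2505.15969}.

\bibitem{GW}
R.~Goodman and N.~Wallach: {\em Symmetry, Representations, and Invariants},
Graduate Texts in Mathematics {\bf 255}, Springer, 2009.

\bibitem{LY}
L.-H.~Lim and K.~Ye: {\em Degree of the Grassmannian as an affine variety},
{\tt arXiv:2405.05128}.

\bibitem{LQ}
H.~Lombardi and C.~Quitt\'e: {\em Commutative Algebra: Constructive Methods.
Finite Projective Modules}, Springer, 2015, {\tt arXiv:1605.04832}.

\end{thebibliography}

\end{document}
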